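\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Cao--Hamilton Estimate]
{A Short Proof of the Cao--Hamilton Differential Harnack Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In this note, we give a short proof of the differential Harnack
estimate of Cao and Hamilton for the heat equation with scalar
curvature potential under the Ricci flow. Written with first
derivatives only, the Harnack quantity has three terms, and its
evolution equation is a sum of three one-line identities. The same
equation also gives their second Harnack formula.
\end{abstract}

\section{\textbf{Introduction}}

This note concerns positive solutions $f$ of the equation
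\begin{equation}\label{heat}
\frac{\partial f}{\partial t}=\triangle f+Rf
\end{equation}
on a closed $n$-dimensional manifold $M$ whose metric follows the
Ricci flow
\begin{equation}\label{rf}
\frac{\partial g}{\partial t}=-2Rc .
\end{equation}
Here $Rc$, $R$ and $\triangle$ are the Ricci tensor, the scalar
curvature and the Laplacian of $g(t)$. A subscript $t$ denotes a time
derivative.

Differential Harnack estimates go back to P.~Li and S.-T.~Yau
\cite{ly86}, who treated heat equations on a fixed Riemannian
manifold. For the Ricci flow, R.~Hamilton \cite[Corollary 1.2]{h93}
proved the following trace Harnack inequality. If $g(t)$,
$t\in[0,T)$, solves (\ref{rf}) on a closed manifold and has weakly
positive curvature operator, then
\begin{equation}\label{trace}
R_t+\frac{R}{t}+2\nabla R\cdot V+2Rc(V,V)\geq 0
\end{equation}
for every $t\in(0,T)$ and every tangent vector $V$.

On surfaces, a Harnack estimate for (\ref{heat}) was found by B.~Chow
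and Hamilton \cite{ch97}. For the conjugate heat equation, which runs
backward in time, G.~Perelman \cite{p02} obtained an estimate for the
fundamental solution. X.~Cao \cite{c08} and S.~Kuang and Q.~S.~Zhang
\cite{kz08} then obtained estimates for all positive solutions. In
\cite{ch09}, Cao and Hamilton proved the two theorems below for
(\ref{heat}) in every dimension. Their work was extended to nonlinear
equations by Cao and Z.~Zhang \cite{cz10}, and to other flows by
M.~Ishida \cite{i14} and by H.~Guo and Ishida \cite{gi14}, among
others. Our main purpose is to give a shorter proof of the first
theorem.

\begin{theorem}[Cao--Hamilton]\label{thm1}
Suppose that $g(t)$, $t\in[0,T)$, is a Ricci flow with weakly positive
curvature operator on a closed manifold $M^n$. If $f>0$ solves
(\ref{heat}) and $u=-\ln f$, then
$$H=2\triangle u-|\nabla u|^2-3R-\frac{2n}{t}\leq 0
\qquad\text{on } M\times(0,T).$$
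\end{theorem}

The second theorem needs no separate evolution lemma.

\begin{theorem}[Cao--Hamilton]\label{thm2}
Under the same hypotheses, fix a constant $d$ and put
$$v=u-\frac n2\ln(4\pi t),\qquad
P=2\triangle v-|\nabla v|^2-3R+\frac vt-\frac{dn}{t}.$$
Then on $M\times(0,T)$,
\begin{align*}
(tP)_t={}&\triangle(tP)-2\nabla v\cdot\nabla(tP)
-2t\Big|\nabla^2v-Rc-\frac{g}{2t}\Big|^2\\
&-2t\Big(\triangle R+2|Rc|^2+\frac Rt+2\nabla R\cdot\nabla v
+2Rc(\nabla v,\nabla v)\Big),
\end{align*}
and $\max_M tP$ does not increase with $t$.
\end{theorem}

The proof in \cite{ch09} differentiates a second order expression in
$u$ and derives an evolution formula with seven free constants. The
drift term is reassembled from third derivatives of $u$, a square is
completed in the presence of the $1/t$ terms, and $R_t$ is recovered
from $\triangle R$ at the end. A second formula of the same size is
derived for $P$. We know of no shorter proof in the literature;
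\cite{cz10}, for example, starts by quoting the outcome of this
computation.

We use (\ref{heat}) to eliminate $\triangle u$ \emph{before}
differentiating. What remains of $H+2n/t$ is
$$Q=2u_t+|\nabla u|^2-R .$$
The linearized equation can now be applied to $u_t$, $|\nabla u|^2$
and $R$ separately, and each gives one line. When the lines are added,
their first terms form a perfect square, and the other terms are
exactly those of (\ref{trace}) apart from $R/t$. There are no
constants to choose and no terms to cancel.

\begin{rema}
The ingredients have earlier sources. Working with $u_t$ and
$|\nabla u|^2$, and looking at the maximum of $t$ times the Harnack
quantity, is the method of \cite{ly86}. The expression $Q$ occurs in
\cite{ch09} after the estimate has been proved, when it is integrated
along paths. The same square appears in a Bochner formula for the heat
equation without potential; see M.~Flaim and E.~Hupp
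\cite[Section 3.1]{fh25} and the references there. Estimating such a
square by its trace is also done in \cite{kz08,cz10}. Our
Lemma~\ref{lem} is equivalent to \cite[Corollary 2.2]{ch09}, so the
contribution of this note is the shorter derivation. Like \cite{ch09},
we rely on (\ref{trace}). It is the only input beyond textbook
formulas, and no result of \cite{ch09} is used.
\end{rema}

In Section 2, we compute the evolution of $Q$, prove
Theorem~\ref{thm1}, and record its integrated form. In Section 3, we
deduce Theorem~\ref{thm2}.

\section{\textbf{Proof of Theorem \ref{thm1}}}

We recall four standard formulas (see, for example, \cite{ck04}).
Along the Ricci flow, for any smooth function $u$,
\begin{align}
(|\nabla u|^2)_t&=2\nabla u\cdot\nabla u_t+2Rc(\nabla u,\nabla u),
\label{a}\\
(\triangle u)_t&=\triangle u_t+2\langle Rc,\nabla^2u\rangle,
\label{b}\\
\triangle|\nabla u|^2&=2\nabla u\cdot\nabla\triangle u
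+2|\nabla^2u|^2+2Rc(\nabla u,\nabla u), \label{c}\\
R_t&=\triangle R+2|Rc|^2. \label{d}
\end{align}
For $u=-\ln f$, equation (\ref{heat}) reads
\begin{equation}\label{equ}
u_t=\triangle u-|\nabla u|^2-R .
\end{equation}
Its linearization is the operator
$L=\partial_t-\triangle+2\nabla u\cdot\nabla$. By (\ref{equ}),
\begin{equation}\label{defQ}
Q=2u_t+|\nabla u|^2-R=2\triangle u-|\nabla u|^2-3R,
\end{equation}
so Theorem~\ref{thm1} says that $tQ\leq 2n$.

\begin{lemma}\label{lem}
If $u$ solves (\ref{equ}) along a Ricci flow, then
\begin{equation}\label{LQ}
LQ=-2|\nabla^2u-Rc|^2
-2\big(R_t+2\nabla R\cdot\nabla u+2Rc(\nabla u,\nabla u)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{alignat*}{2}
L(2u_t)&=4\langle Rc,\nabla^2u\rangle
   &&-2R_t-4Rc(\nabla u,\nabla u),\\
L(|\nabla u|^2)&=-2|\nabla^2u|^2
   &&-2\nabla R\cdot\nabla u,\\
L(-R)&=-2|Rc|^2
   &&-2\nabla R\cdot\nabla u .
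\end{alignat*}
The first line is twice the time derivative of (\ref{equ}), computed
with (\ref{a}) and (\ref{b}). For the second, subtract (\ref{c}) from
(\ref{a}) and insert $u_t-\triangle u=-|\nabla u|^2-R$. The third is
(\ref{d}). Their sum is (\ref{LQ}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $f$ is smooth and positive up to $t=0$; otherwise
start at time $\varepsilon$ and let $\varepsilon\to0$. The curvature
hypothesis gives $R\geq0$.

Fix $T'<T$, and suppose that the maximum of $tQ$ on $M\times[0,T']$ is
positive. At a maximum point we have $t>0$, $Q>0$ and
$Q+tLQ=L(tQ)\geq0$. Lemma~\ref{lem} and (\ref{trace}) with
$V=\nabla u$ therefore give
$$\frac{Q+2R}{t}\geq 2|\nabla^2u-Rc|^2
\geq\frac2n(\triangle u-R)^2$$
at this point. By (\ref{defQ}),
$2(\triangle u-R)=Q+R+|\nabla u|^2\geq Q+R>0$. Hence
$$\frac{Q+2R}{t}\geq\frac{(Q+R)^2}{2n}\geq\frac{Q(Q+2R)}{2n}.$$
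Dividing by $Q+2R>0$, we find that the maximum of $tQ$ is at most
$2n$. As $T'$ was arbitrary, $H\leq0$ on $M\times(0,T)$.
\end{proof}

The integrated estimate of \cite{ch09} follows by the usual argument.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm1}, let $0<t_1<t_2<T$, and let
$\gamma:[t_1,t_2]\to M$ be a smooth path from $x_1$ to $x_2$. Then
$$f(x_1,t_1)\leq f(x_2,t_2)\Big(\frac{t_2}{t_1}\Big)^n
\exp\Big(\frac12\int_{t_1}^{t_2}(|\dot\gamma|^2+R)\,dt\Big).$$
\end{corollary}

\begin{proof}
Along $\gamma$,
$$\frac{du}{dt}=u_t+\nabla u\cdot\dot\gamma
\leq\frac12(Q+|\dot\gamma|^2+R)
\leq\frac nt+\frac12(|\dot\gamma|^2+R).$$
Integrate and exponentiate.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm2}}}

The functions $v$ and $u$ have the same spatial derivatives, so
$tP=tQ+v-dn$. Write $A=\nabla^2u-Rc$, and let $Z$ be the left side of
(\ref{trace}) with $V=\nabla u$. Then Lemma~\ref{lem} and (\ref{equ})
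give
$$L(tQ)=Q+2R-2t|A|^2-2tZ,\qquad Lv=|\nabla u|^2-R-\frac{n}{2t}.$$
Since $Q+R+|\nabla u|^2=2\operatorname{tr}A$, the sum of these is
$$L(tP)=-2t|A|^2+2\operatorname{tr}A-\frac{n}{2t}-2tZ
=-2t\Big|A-\frac{g}{2t}\Big|^2-2tZ .$$
In view of (\ref{d}), this is the asserted formula. Its right side is
nonpositive by (\ref{trace}), so $\max_M tP$ is non-increasing by the
maximum principle. \qed

\begin{thebibliography}{CH09}

\bibitem[C08]{c08} X.~Cao, \emph{Differential Harnack estimates for
backward heat equations with potentials under the Ricci flow},
J. Funct. Anal. \textbf{255} (2008), 1024--1038.

\bibitem[CH09]{ch09} X.~Cao and R.~S. Hamilton, \emph{Differential
Harnack estimates for time-dependent heat equations with potentials},
Geom. Funct. Anal. \textbf{19} (2009), 989--1000; arXiv:0807.0568.

\bibitem[CZ10]{cz10} X.~Cao and Z.~Zhang, \emph{Differential Harnack
estimates for parabolic equations}, arXiv:1001.5245.

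\bibitem[CH97]{ch97} B.~Chow and R.~S. Hamilton, \emph{Constrained and
linear Harnack inequalities for parabolic equations}, Invent. Math.
\textbf{129} (1997), 213--238.

\bibitem[CK04]{ck04} B.~Chow and D.~Knopf, \emph{The Ricci Flow: An
Introduction}, Math. Surveys Monogr. \textbf{110}, Amer. Math. Soc.,
2004.

\bibitem[FH25]{fh25} M.~Flaim and E.~Hupp, \emph{On a parabolic
curvature lower bound generalizing Ricci flows}, arXiv:2507.05032.

\bibitem[GI14]{gi14} H.~Guo and M.~Ishida, \emph{Harnack estimates for
nonlinear heat equations with potentials in geometric flows},
arXiv:1402.4236.

\bibitem[H93]{h93} R.~S. Hamilton, \emph{The Harnack estimate for the
Ricci flow}, J. Differential Geom. \textbf{37} (1993), 225--243.

\bibitem[I14]{i14} M.~Ishida, \emph{Geometric flows and differential
Harnack estimates for heat equations with potentials}, Ann. Global
Anal. Geom. \textbf{45} (2014), 287--302.

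\bibitem[KZ08]{kz08} S.~Kuang and Q.~S. Zhang, \emph{A gradient
estimate for all positive solutions of the conjugate heat equation
under Ricci flow}, J. Funct. Anal. \textbf{255} (2008), 1008--1023.

\bibitem[LY86]{ly86} P.~Li and S.-T. Yau, \emph{On the parabolic kernel
of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986),
153--201.

\bibitem[P02]{p02} G.~Perelman, \emph{The entropy formula for the Ricci
flow and its geometric applications}, arXiv:math/0211159.

\end{thebibliography}

\end{document}
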